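\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\rcr}{\overline{\mathrm{cr}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\begin{document}
\title{Rectilinear crossing numbers of complete hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The rectilinear crossing number $\rcr_d(K_n^d)$ of the complete $d$-uniform hypergraph is the least number of crossing pairs of vertex-disjoint $(d-1)$-simplices spanned by $n$ points in general position in $\R^d$. For $n=2d$, earlier lower bounds have the form $2^d\,\mathrm{poly}(d)$, while the upper bound has order $4^d/\sqrt d$. Using a sum of squares in the style of flag algebras together with face counts of hyperplane arrangements, we close this gap and find the leading constant:
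\[
\rcr_d(K_n^d)=\left(\frac14+O(d^{-1/8})\right)\binom{2d}{d}\binom{n}{2d}
\]
for all $n\ge 2d$. In fact, the same estimate holds for the number of crossings in \emph{every} drawing.

We also treat $m$-uniform hypergraphs in $\R^d$. In every drawing, the proportion of crossing pairs is within $O(m^{-1/8})$ of the value that Wendel's formula gives for random points on a sphere. If $d\le(2-\varepsilon)m$, $n\ge(2+\varepsilon)m$ and $m$ is large, then it is also within a constant factor of that value, which may be exponentially small.
\end{abstract}

\section{Introduction}

A \emph{rectilinear drawing} of the complete $m$-uniform hypergraph $K_n^m$ in $\R^d$ places the $n$ vertices so that no $d+1$ of them lie on a hyperplane, and draws each hyperedge as the convex hull of its vertices. Two vertex-disjoint hyperedges \emph{cross} if their relative interiors meet. The \emph{rectilinear crossing number} $\rcr_d(K_n^m)$ is the least number of crossing pairs in such a drawing. For $m=d=2$ it is the usual rectilinear crossing number of $K_n$.

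Crossings in geometric hypergraphs were studied by Dey and Pach~\cite{DP}. In 2013, Anshu and Shannigrahi~\cite{AS} took up the crossing number in the case $m=d$, where hyperedges have codimension one, as edges do in the plane. The number of pairs of disjoint hyperedges in $K_n^m$ is
\[
P(n,m):=\frac12\binom{2m}{m}\binom{n}{2m},
\]
and each pair lies in exactly one set of $2m$ vertices. Hence
\[
\rcr_d(K_{2d}^d)\binom{n}{2d}\ \le\ \rcr_d(K_n^d)\ \le\ P(n,d).
\]
The order of growth in $n$ is therefore clear, and the question is the dependence on the dimension.

\begin{problem}\label{prob}
Determine the growth of $\rcr_d(K_{2d}^d)$ as $d\to\infty$.
\end{problem}

The upper bound $P(2d,d)$ has order $4^d/\sqrt d$. Anshu and Shannigrahi~\cite{AS} proved the lower bound $\Omega(2^d\log d/\sqrt d)$. Anshu, Gangopadhyay, Shannigrahi and Vusirikala~\cite{AGSV} raised it to $\Omega(2^d)$, and showed that $2d$ points on the moment curve give $\Theta(4^d/\sqrt d)$ crossings. The next step was the following.

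\begin{theorem}[Gangopadhyay and Shannigrahi~\cite{GS}]
$\rcr_d(K_{2d}^d)=\Omega(2^d\sqrt d)$.
\end{theorem}

These proofs find crossings among $d+O(1)$ of the points and then distribute the other points between the two simplices. The refinements known to us gain only polynomial factors, so the bounds remained a factor $2^{d-o(d)}$ apart. We solve Problem~\ref{prob}, including the leading constant.

\begin{theorem}\label{thm:main}
For $n\ge 2d$, every rectilinear drawing of $K_n^d$ in $\R^d$ has $\bigl(\frac12+O(d^{-1/8})\bigr)P(n,d)$ crossing pairs. In particular,
\[
\rcr_d(K_{2d}^d)=\bigl(1+O(d^{-1/8})\bigr)\frac{4^{d-1}}{\sqrt{\pi d}}.
\]
\end{theorem}

Thus the best and the worst drawing have asymptotically the same number of crossings. It was conjectured in~\cite{AGSV} that the moment curve gives the most crossings among point sets in convex position; see also~\cite{GA}. Theorem~\ref{thm:main} confirms this up to a factor $1+o(1)$, without the convexity assumption.

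It is natural to let the dimension and the uniformity vary separately. We always assume $m-1\le d\le 2m-2$, so that hyperedges are simplices and crossings are possible. We also allow \emph{geodesic drawings} on the sphere $S^d$. Their vertices are unit vectors, any $d+1$ of which are linearly independent, and their hyperedges are spherical simplices. If the vertices are independent and uniform on $S^d$, then by Wendel's theorem~\cite{Wendel} two disjoint hyperedges cross with probability
\[
W(m,d):=2^{1-2m}\sum_{i=d+1}^{2m-1}\binom{2m-1}{i}.
\]
For large $m$, every drawing has nearly this proportion of crossing pairs.

\begin{theorem}\label{thm:additive}
For $n\ge 2m$, every rectilinear or geodesic drawing of $K_n^m$ in dimension $d$ has
$\bigl(W(m,d)+O(m^{-1/8})\bigr)P(n,m)$
crossing pairs. The implied constant is absolute.
\end{theorem}

So the proportion of crossing pairs falls from almost one to almost zero in a window $d=m+O(\sqrt m)$, along a curve that does not depend on the drawing. Far beyond this window $W(m,d)$ is smaller than the error term. There we determine the order of magnitude.

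\begin{theorem}\label{thm:tail}
For every $\varepsilon>0$ there are $C,m_0>0$ with the following property. If $m\ge m_0$, $d\le(2-\varepsilon)m$ and $n\ge(2+\varepsilon)m$, then the number of crossing pairs in every rectilinear or geodesic drawing of $K_n^m$ in dimension $d$ lies between $C^{-1}W(m,d)P(n,m)$ and $C\,W(m,d)P(n,m)$.
\end{theorem}

For comparison, $W(2,2)P(n,2)=\frac38\binom n4$ is the asymptotic value in Hill's conjecture, of which OpenAI recently gave a proof~\cite{OAI}. Theorems~\ref{thm:additive} and~\ref{thm:tail} are high-dimensional counterparts of the statement that random spherical drawings are asymptotically optimal.

One ingredient of our proof, a sum of squares, is in the style of Balogh, Layman, Lidick\'y, Pfender, Salazar, Spiro and Volec~\cite{Balogh}, who bound the crossing numbers of $K_{n,n}$ and $K_n$ with Razborov's flag algebras~\cite{Razborov}. They keep only combinatorial data about a drawing, write its crossing density as an average over subdrawings, and constrain that average by squares of rooted densities. Our subdrawings grow with $d$, so a computer search for the squares is not available. However, one square can be evaluated by hand in every dimension, and it shows that a typical Radon partition is nearly balanced. To pass from nearly balanced to exactly balanced partitions we count faces of arrangements. Here we use ideas of McMullen~\cite{McMullen} and Mulmuley~\cite{Mulmuley}, and a theorem of Streltsova and Wagner~\cite{SW}.

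Section~\ref{sec:fa} sets up the densities and evaluates the square. Section~\ref{sec:faces} contains the face counts. Theorems~\ref{thm:main} and~\ref{thm:additive} are proved in Section~\ref{sec:additive}, and Theorem~\ref{thm:tail} in Section~\ref{sec:tail}.

\subsection{Notes on AI}
This paper was written by an AI system. No proof uses a computer calculation. The manuscript~\cite{OAI} is cited only for context.

\subsection{Notation}
For a drawing $D$ of $K_n^m$, its \emph{crossing density} $c(D)$ is the number of crossing pairs divided by $P(n,m)$. For a sign vector $\sigma\in\{-1,0,1\}^n$, we write $z(\sigma)$ for the number of zero entries, $\ell(\sigma)$ for the number of negative entries, and $b(\sigma):=\sum_i\sigma_i$. We call $\sigma$ \emph{balanced} if $b(\sigma)=0$. We put
\[
p(n,r):=2^{1-n}\sum_{i=0}^{r-1}\binom{n-1}{i},
\]
which is zero for $r\le0$. Note that
\begin{equation}\label{eq:W}
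W(m,d)=p(2m,2m-d-1)=1-p(2m,d+1).
\end{equation}

\section{Flag Algebras}\label{sec:fa}

\subsection{General Setup}
A \emph{configuration} is a sequence $V=(v_1,\dots,v_n)$ of vectors in $\R^r$, where $1\le r\le n$, such that any $r$ of them are linearly independent. A \emph{face} of $V$ is a sign vector $(\sgn\langle v_i,u\rangle)_{i=1}^n$ with $u\in\R^r\setminus\{0\}$. Every face has at most $r-1$ zeros. Let $f_{z,\ell}(V)$ be the number of faces with $z$ zeros and $\ell$ negative entries, and let
\[
\rho_{z,\ell}(V):=\frac{f_{z,\ell}(V)}{\binom nz\binom{n-z}{\ell}}
\]
be their density among all such sign vectors. We use three standard facts.

\begin{itemize}
\item[(F1)] If zeros of a face are replaced by arbitrary signs, the result is a face. Indeed, the vectors orthogonal to $u$ are linearly independent, so a small change of $u$ gives them any prescribed signs.
\item[(F2)] For $z\le r-1$, exactly $2^{n-z}p(n-z,r-z)$ faces have a given zero set of size $z$. This is Schl\"afli's formula for the number of regions~\cite{Cover,Wendel}, applied in the subspace orthogonal to the $z$ given vectors.
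\item[(F3)] If $n>r$, there is a configuration $V^*$ of $n$ vectors in $\R^{n-r}$, the \emph{Gale dual} of $V$, whose faces are the sign vectors of the nonzero linear dependencies of $V$. Every vector in $\{-1,1\}^n$ is a face of exactly one of $V$ and $V^*$. The last statement follows from Gordan's theorem of the alternative and (F1).
\end{itemize}

A drawing $D$ of $K_n^m$ in dimension $d$ gives a configuration $V$ in $\R^{d+1}$. In the rectilinear case we replace a point $q$ by the vector $(1,q)$, and in the geodesic case we take the vertices themselves. Disjoint hyperedges $X$ and $Y$ cross if and only if some linear dependency of $V$ is positive on $X$, negative on $Y$ and zero elsewhere. Therefore
\begin{equation}\label{eq:density}
c(D)=\rho_{n-2m,\,m}(V^*).
\end{equation}
Moreover, $c(D)$ is the average of the crossing densities of the subdrawings induced by $2m$ vertices.

\subsection{A Sum of Squares}
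Let $V$ be a configuration of $n$ vectors in $\R^r$. We use a set $T$ of $r-1$ indices as a root. The corresponding vectors span a hyperplane with a normal vector $u_T$. There are two flags with one further vector, one for each side of this hyperplane. The difference of their counts is
\[
b(T):=\sum_{i\notin T}\sgn\langle v_i,u_T\rangle .
\]
Squaring and averaging over the root leads to sets $S$ of $r+1$ indices. Such a set supports a dependency $\sum_{i\in S}\lambda_iv_i=0$ that is unique up to scaling, and all its coefficients are nonzero. Put $b^*(S):=\sum_{i\in S}\sgn\lambda_i$. Both $b(T)$ and $b^*(S)$ are defined up to sign.

Since $n$ may be comparable to $r$, we cannot discard lower order terms as one usually does in flag algebras. The following identity is exact. For $r=3$ it is a form of the relation between crossings and $k$-edges from~\cite{AF,LVWW}.

\begin{lemma}\label{lem:square}
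For every configuration of $n$ vectors in $\R^r$,
\[
\sum_{|T|=r-1}b(T)^2+\sum_{|S|=r+1}b^*(S)^2=n\binom nr .
\]
\end{lemma}

\begin{proof}
Expand the squares. The diagonal terms contribute
\[
(n-r+1)\binom n{r-1}+(r+1)\binom n{r+1}=r\binom nr+(n-r)\binom nr .
\]
In both sums, the remaining terms are indexed by a set $T$ and an ordered pair of distinct indices $i,j\notin T$, with $S=T\cup\{i,j\}$. Taking the inner product of the dependency on $S$ with $u_T$ gives
$\lambda_i\langle v_i,u_T\rangle+\lambda_j\langle v_j,u_T\rangle=0$.
Thus $\lambda_i\lambda_j$ and $\langle v_i,u_T\rangle\langle v_j,u_T\rangle$ have opposite signs, and these terms cancel in pairs.
\end{proof}

\section{Counting Faces}\label{sec:faces}

The aim of this section is Lemma~\ref{lem:smooth}. It says that the numbers $f_{z,\ell}(V)$, when summed against a smooth function of $\ell$, depend very little on $V$.

We need affine arrangements as a tool. A list of affine functions on $\R^e$, where $e\ge0$, is \emph{generic} if the linear parts of any at most $e$ of them are linearly independent and no $e+1$ of them have a common zero. We call a generic list an \emph{arrangement}. Its \emph{faces} are the sign vectors attained by points of $\R^e$, and we identify a face with the convex set of points attaining it. A \emph{vertex} is a face with $e$ zeros. If $e\ge1$, restricting the other functions to the zero set of one of them gives an arrangement in dimension $e-1$.

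The first lemma groups faces by their lowest vertex, as in the work of McMullen~\cite{McMullen} on polytopes and of Mulmuley~\cite{Mulmuley} and Wagner~\cite{Wagner} on arrangements.

\begin{lemma}\label{lem:bundle}
Let $\alpha_1,\dots,\alpha_n,\alpha$ be generic affine functions on $\R^e$, and let $\mathcal A=(\alpha_1,\dots,\alpha_n)$.
\begin{itemize}
\item[(a)] On each face of $\mathcal A$, the function $\alpha$ is positive, is negative, or takes all three signs.
\item[(b)] The faces on which $\alpha$ is positive are partitioned into \emph{bundles}, one for each vertex $q$ of $\mathcal A$ with $\alpha(q)>0$. Each of the $e$ zero entries of $q$ has a designated sign, and the bundle of $q$ consists of the $2^e$ sign vectors obtained by replacing some of these zeros by their designated signs.
\end{itemize}
\end{lemma}

\begin{proof}
The functions that vanish at any one point have independent linear parts. So if $\alpha$ has a zero in a face, it takes both signs there. If it has no zero, its sign is constant by convexity. This proves (a).

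If $n<e$, then every face contains a line on which $\alpha$ is not constant. There are no positive faces and no vertices, so (b) holds. Let $n\ge e$. The closure of each face is a polyhedron containing no line. If $\alpha$ is positive on the face, its minimum over the closure is attained at a vertex $q$, and $\alpha(q)>0$ by genericity.

Now fix a vertex $q$ with $\alpha(q)>0$ and zero set $Z$. The functions $\alpha_i$ with $i\in Z$ are coordinates on $\R^e$, and
\[
\alpha=\alpha(q)+\sum_{i\in Z}c_i\alpha_i ,
\]
where all $c_i\ne0$ by genericity. The faces whose closure contains $q$ are obtained from $q$ by choosing arbitrary signs on $Z$. The point $q$ minimizes $\alpha$ on such a closure if and only if the sign chosen for each $i\in Z$ is $0$ or $\sgn c_i$. In that case $q$ is the only minimizer and $\alpha$ is positive on the face. This proves (b).
\end{proof}

The \emph{face polynomial} of an arrangement or of a configuration is $f:=\sum_\sigma x^{z(\sigma)}y^{\ell(\sigma)}$, where $\sigma$ runs over the faces. We substitute
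\[
x=\frac{s-t}{1-s},\qquad y=t,\qquad\text{so that}\qquad 1+x=\frac{1-t}{1-s},\qquad x+y=s(1+x).
\]
For $0\le z\le e$,
\begin{equation}\label{eq:sub}
\frac{x^z}{(1+x)^e}=\frac{(s-t)^z(1-s)^{e-z}}{(1-t)^e}
\end{equation}
is a power series in $t$ whose coefficients are polynomials in $s$. The same is therefore true of
\[
A_{\mathcal A}:=\frac{f_{\mathcal A}}{(1+x)^e(1-t)}
\qquad\text{and}\qquad
G_V:=\frac{f_V}{(1+x)^{r-1}(1-t)^2},
\]
where $\mathcal A$ is an arrangement on $\R^e$ and $V$ is a configuration in $\R^r$. We say that such a series is \emph{nonnegative up to $K$} if the coefficient of $s^jt^k$ is nonnegative for all $j$ and all $k\le K$.

\begin{lemma}\label{lem:positive}
\begin{itemize}
\item[(a)] If $\mathcal A$ consists of $n$ functions on $\R^e$, then $A_{\mathcal A}$ is nonnegative up to $n-e$.
\item[(b)] If $V$ consists of $n$ vectors in $\R^r$, then $G_V$ is nonnegative up to $n-r$.
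\end{itemize}
\end{lemma}

\begin{proof}
(a) We use induction on $n$. For $n=0$ there is something to prove only if $e=0$, and then $A_{\mathcal A}=1/(1-t)$. Let $n\ge1$. Let $\mathcal A'$ be obtained by deleting the last function $\alpha_n$, and let $\mathcal A''$ be the restriction of $\mathcal A'$ to the zero set of $\alpha_n$. If $e=0$, all terms involving $\mathcal A''$ are taken to be zero.

By Lemma~\ref{lem:bundle}(a) we can write $f_{\mathcal A'}=f_++f_-+f_0$, where the three terms count the faces on which $\alpha_n$ is positive, is negative, or takes all three signs. Then $f_0=f_{\mathcal A''}$ and
\[
f_{\mathcal A}=f_++yf_-+(1+x+y)f_0=yf_{\mathcal A'}+(1+x)f_{\mathcal A''}+(1-y)f_+ .
\]
Dividing by $(1+x)^e(1-t)$ gives
\[
A_{\mathcal A}=tA_{\mathcal A'}+A_{\mathcal A''}+\frac{f_+}{(1+x)^e}.
\]
The first two terms are nonnegative up to $n-e$ by induction. Consider a bundle whose vertex has $k$ negative entries and $j$ negative designated signs. It contributes $(x+y)^j(1+x)^{e-j}y^k=(1+x)^es^jt^k$ to $f_+$. So by Lemma~\ref{lem:bundle}(b), the third term has nonnegative coefficients.

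(b) We again use induction on $n$. If $n=r$, then $f_V=(1+x+y)^r-x^r$. Setting $t=0$ in $G_V$ gives $1+s+\dots+s^{r-1}$, as required.

Let $n>r$. Let $V'$ be obtained by deleting $v_n$, and let $V''$ be the projection of $V'$ to $v_n^\perp$. If $r=1$, all terms involving $V''$ are taken to be zero. Let $\mathcal A$ be the arrangement of the $n-1$ functions $\langle v_i,u\rangle$, $i<n$, on the hyperplane $\langle v_n,u\rangle=1$.

Since $V'$ spans $\R^r$, the vectors $u$ attaining a given face of $V'$ form a convex set. As before, we split $f_{V'}=f_++f_-+f_0$ according to the signs of $\langle v_n,u\rangle$ on this set. Now $f_0=f_{V''}$ and $f_++f_0=f_{\mathcal A}$, so
\[
f_V=f_++yf_-+(1+x+y)f_0=yf_{V'}+(x+y)f_{V''}+(1-y)f_{\mathcal A}.
\]
Hence $G_V=tG_{V'}+sG_{V''}+A_{\mathcal A}$. All three terms are nonnegative up to $n-r$, by induction and by (a).
\end{proof}

To compare two configurations we use the $g$-matrix of Streltsova and Wagner. It records the small simplices that appear and disappear when one configuration is moved continuously to the other.

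\begin{theorem}[Streltsova and Wagner~\cite{SW}]\label{thm:SW}
For any two configurations $U$ and $V$ of $n$ vectors in $\R^r$ there are integers $g_{j,k}$, for $0\le j\le r$ and $0\le k\le n-r$, such that $g_{j,k}=-g_{r-j,k}=-g_{j,n-r-k}$ and
\[
f_V-f_U=\sum_{j,k}g_{j,k}\,(x+y)^j(1+x)^{r-j}y^k .
\]
\end{theorem}

The series $G_V-G_U$ is the generating function of the partial sums of this matrix. Lemma~\ref{lem:square} bounds only a sum of coefficients of $G_V$. Because of Lemma~\ref{lem:positive}, it also bounds the sum of their absolute values.

\begin{lemma}\label{lem:smooth}
Let $V$ be a configuration of $n$ vectors in $\R^r$ and let $0\le z\le r-1$. Suppose that $\phi:\Z\to\R$ satisfies $|\phi(\ell)-2\phi(\ell+1)+\phi(\ell+2)|\le M$ for all $\ell$. Then
\[
\left|\sum_\ell\phi(\ell)\left(f_{z,\ell}(V)-p(n-z,r-z)\binom nz\binom{n-z}{\ell}\right)\right|
\le Mn\binom nr\binom{r-1}{z}.
\]
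\end{lemma}

\begin{proof}
Put $K:=\lfloor(n-r-1)/2\rfloor$, and let $\|G_V\|$ be the sum of the absolute values of the coefficients of $s^jt^k$ in $G_V$ with $k\le K$. By~\eqref{eq:sub}, setting $s=1$ in $G_V$ gives $\sum_\ell f_{r-1,\ell}(V)\,t^\ell/(1-t)^2$. So Lemma~\ref{lem:positive}(b) yields
\[
\|G_V\|=\sum_{\ell\le K}f_{r-1,\ell}(V)\binom{K-\ell+2}{2}.
\]
A face $\sigma$ counted here has $b(\sigma)=n-r+1-2\ell\ge2(K-\ell+1)>0$, so its weight is at most $(K-\ell+1)^2\le b(\sigma)^2/4$. Each set $T$ of size $r-1$ is the zero set of two opposite faces, and at most one of them is counted. By Lemma~\ref{lem:square},
\begin{equation}\label{eq:mass}
\|G_V\|\le\frac14\sum_Tb(T)^2\le\frac n4\binom nr .
\end{equation}

Let $U$ be any configuration of $n$ vectors in $\R^r$, and let $g:=\sum g_{j,k}s^jt^k$ be given by Theorem~\ref{thm:SW}. By the two skew symmetries, $g$ vanishes at $s=1$ and at $t=1$. Hence $g=(1-s)(1-t)\Gamma$ for a polynomial $\Gamma=\sum\Gamma_{j,k}s^jt^k$ with $j\le r-1$, $k\le n-r-1$ and $\Gamma_{j,k}=\Gamma_{j,n-r-1-k}$. Since $f_V-f_U=(1+x)^rg$, we obtain
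\begin{equation}\label{eq:difference}
f_V-f_U=(1-y)^2\sum_{j,k}\Gamma_{j,k}\,(x+y)^j(1+x)^{r-1-j}y^k ,
\end{equation}
which says that $\Gamma=G_V-G_U$. The symmetry of $\Gamma$ and~\eqref{eq:mass} give
\[
\sum_{j,k}|\Gamma_{j,k}|\le2\bigl(\|G_V\|+\|G_U\|\bigr)\le n\binom nr .
\]
The coefficient of $x^z$ in $(x+y)^j(1+x)^{r-1-j}y^k$ is a polynomial in $y$ whose coefficients are nonnegative and sum to $\binom{r-1}z$. The linear map $y^\ell\mapsto\phi(\ell)$ sends each $(1-y)^2y^\ell$ to a number of absolute value at most $M$. Applying it to the coefficient of $x^z$ in~\eqref{eq:difference} gives
\begin{equation}\label{eq:compare}
\Bigl|\sum_\ell\phi(\ell)\bigl(f_{z,\ell}(V)-f_{z,\ell}(U)\bigr)\Bigr|\le Mn\binom nr\binom{r-1}z .
\end{equation}

Finally, let $U$ be obtained by multiplying the vectors of $V$ by independent uniform signs. Each face of $V$ becomes a face of $U$ with the same zero set and with uniformly random signs elsewhere. By (F2),
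\[
\E f_{z,\ell}(U)=p(n-z,r-z)\binom nz\binom{n-z}\ell .
\]
Averaging~\eqref{eq:compare} over $U$ finishes the proof.
\end{proof}

\section{General Drawings}\label{sec:additive}

We now prove Theorems~\ref{thm:main} and~\ref{thm:additive}. Lemma~\ref{lem:smooth} does not control a single value of $\ell$. We get around this by considering faces with a few zeros, for which a whole interval of values of $\ell$ can be completed to a balanced face.

\begin{lemma}\label{lem:balanced}
Every configuration $V$ of $2m$ vectors in $\R^r$ satisfies
$\rho_{0,m}(V)\ge p(2m,r)-O(m^{-1/8})$,
where the implied constant is absolute.
\end{lemma}

\begin{proof}
Put $h:=\lceil m^{3/8}\rceil$, $z:=2h$ and $k:=m-h$, so that $2m-z=2k$. We may assume that $m$ is large, and in particular that $h^2\le k/2$. Pascal's rule gives
\[
p(n,r)-p(n-1,r-1)=2^{1-n}\binom{n-2}{r-1}=O(n^{-1/2})
\]
for every integer $r$. Using this $z$ times, we get
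\begin{equation}\label{eq:shift}
p(2m-z,r-z)\ge p(2m,r)-O(m^{-1/8}).
\end{equation}
If $z\ge r$, then the left side is zero and we are done. So let $z\le r-1$.

Let $m-z\le\ell\le m$. Choose a uniformly random sign vector with $z$ zeros and $\ell$ negative entries. Make a random set of $m-\ell$ of its zeros negative and the other zeros positive. The result is a uniformly random balanced vector without zeros. By (F1), it is a face whenever the original vector is a face. Therefore
\begin{equation}\label{eq:fill}
\rho_{0,m}(V)\ge\rho_{z,\ell}(V)\qquad\text{whenever }|\ell-k|\le h.
\end{equation}

Define $\phi(k+i):=\cos^2\bigl(\pi i/(2h)\bigr)$ for $|i|\le h$, and let $\phi$ be zero elsewhere. As a function of a real variable, $\phi$ has a derivative that is Lipschitz with constant $\pi^2/(2h^2)$. So Lemma~\ref{lem:smooth} applies with $M=5/h^2$. We have $\sum_\ell\phi(\ell)=h$, and for $|i|\le h$,
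\[
\binom{2k}{k+i}\Big/\binom{2k}{k}=\prod_{a=1}^{|i|}\Bigl(1-\frac{2a-1}{k+a}\Bigr)\ge1-\frac{i^2}{k}\ge\frac12 .
\]
Consequently,
\[
\Sigma:=\binom{2m}{z}\sum_\ell\phi(\ell)\binom{2k}{\ell}\ge\frac h2\binom{2m}{z}\binom{2k}{k}.
\]
The error term in Lemma~\ref{lem:smooth} is at most
\[
\frac{10m}{h^2}\binom{2m}{r}\binom rz=\frac{10m}{h^2}\binom{2m}{z}\binom{2k}{r-z}\le\frac{20m}{h^3}\,\Sigma\le20m^{-1/8}\,\Sigma .
\]
Together with~\eqref{eq:fill}, this gives
\[
\rho_{0,m}(V)\,\Sigma\ \ge\ \sum_\ell\phi(\ell)f_{z,\ell}(V)\ \ge\ \bigl(p(2m-z,r-z)-20m^{-1/8}\bigr)\Sigma ,
\]
and the lemma follows from~\eqref{eq:shift}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:additive}]
By averaging over induced subdrawings, it is enough to consider a drawing $D$ with $2m$ vertices. Let $V$ be its configuration in $\R^{d+1}$. We apply Lemma~\ref{lem:balanced} to both $V^*$ and $V$. By~\eqref{eq:density} and (F3),
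\begin{align*}
c(D)=\rho_{0,m}(V^*)&\ge p(2m,2m-d-1)-O(m^{-1/8}),\\
1-c(D)=\rho_{0,m}(V)&\ge p(2m,d+1)-O(m^{-1/8}).
\end{align*}
In view of~\eqref{eq:W}, these two inequalities say that $c(D)=W(m,d)+O(m^{-1/8})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $W(d,d)=\frac12-2^{1-2d}\binom{2d-1}{d}=\frac12-O(d^{-1/2})$, so the first claim is the case $m=d$ of Theorem~\ref{thm:additive}. The second follows from $\binom{2d}d=(1+O(1/d))\,4^d/\sqrt{\pi d}$.
\end{proof}

\section{Drawings in Higher Dimensions}\label{sec:tail}

Here we prove Theorem~\ref{thm:tail}. Throughout this section $\varepsilon>0$ is fixed, $m$ is large, and implied constants may depend on $\varepsilon$. We use the local limit theorem for the hypergeometric distribution; see~\cite{Pitman}. It states that a hypergeometric random variable $X$ with variance $\tau^2>0$ satisfies
\begin{equation}\label{eq:llt}
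\Pr(X=k)=\frac1{\tau\sqrt{2\pi}}\exp\Bigl(-\frac{(k-\E X)^2}{2\tau^2}\Bigr)+O(\tau^{-2})
\end{equation}
for all integers $k$, with an absolute implied constant.

\begin{lemma}\label{lem:tail}
Let $n=2m+z$ and $r=w+z$, where $z\ge\varepsilon m$ and $\varepsilon m-1\le w\le m$. Let $V$ be a configuration of $n$ vectors in $\R^r$, and let $\mathcal F$ be the set of its faces with $z$ zeros. Then the proportion of balanced faces in $\mathcal F$ is $\Theta(m^{-1/2})$.
\end{lemma}

\begin{proof}
Note that $n/r\le n/z=O(1)$. By (F2), we have $|\mathcal F|\ge2\binom nz\binom{2m-1}{w-1}$, and so
\[
\binom nr\binom{r-1}z=\frac wr\binom nz\binom{2m}{w}=\frac{2m}r\binom nz\binom{2m-1}{w-1}\le\frac mr|\mathcal F| .
\]
Lemma~\ref{lem:smooth} with $\phi(\ell)=(2m-2\ell)^2$ and $M=8$ shows that the average of $b(\sigma)^2$ over $\mathcal F$ is at most $2m+8mn/r=O(m)$.

Choose a vector $v$ such that $(v_1,\dots,v_n,v)$ is a configuration, and let $H_{r-1}$ be the hyperplane $\langle v,u\rangle=1$. The functions $\langle v_i,u\rangle$ form an arrangement on $H_{r-1}$. Let $\mathcal F^+\subseteq\mathcal F$ be the set of its faces with $z$ zeros. For each $\sigma\in\mathcal F$, at least one of $\sigma$ and $-\sigma$ lies in $\mathcal F^+$. So $\mathcal F^+$ contains at least half of $\mathcal F$ and at least half of the balanced faces in $\mathcal F$. Let $\sigma$ be a uniformly random element of $\mathcal F^+$. Then
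\begin{equation}\label{eq:varface}
\E\,b(\sigma)^2=O(m),
\end{equation}
and it is enough to show that $\Pr(b(\sigma)=0)=\Theta(m^{-1/2})$.

We partition $\mathcal F^+$ using bundles. For $e=r-1,r-2,\dots,z$, choose an affine function on $H_e$ that is generic together with the arrangement on $H_e$ and is positive at all its vertices. Let $H_{e-1}$ be its zero set. The closure of every face contains a vertex, so this function is negative on no face. By Lemma~\ref{lem:bundle}, each face of the arrangement on $H_e$ either belongs to exactly one bundle or is a face of the arrangement on $H_{e-1}$, but not both. No face of the arrangement on $H_{z-1}$ has $z$ zeros. Hence $\sigma$ belongs to exactly one of these bundles.

Let $q$ be the vertex of this bundle, let $e=z+a$ be its number of zeros, and let $j$ be its number of negative designated signs. The arrangement on $H_e$ has $\binom ne$ vertices, and each of their bundles contains $\binom ez$ elements of $\mathcal F^+$. So the probability of a value $a\in\{0,\dots,w-1\}$ is proportional to $\binom ne\binom ez=\binom nz\binom{2m}a$. Since $\binom{2m}{a-1}\le\frac35\binom{2m}a$ for $a\le3w/4$, the probability that $a<w/2$ is exponentially small in $m$.

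Given $e$, the vertex $q$ is uniform among the vertices in $H_e$. The $n$ functions on $H_e$ form a configuration in the $(e+1)$-dimensional space of affine functions. For this configuration, $|b(T)|=|b(q)|$ when $T$ is the zero set of $q$. By Lemma~\ref{lem:square}, the conditional expectation of $b(q)^2$ is at most
\[
n\binom n{e+1}\Big/\binom ne=\frac{n(n-e)}{e+1}\le\frac{2mn}{z}.
\]
Thus
\begin{equation}\label{eq:varvertex}
\E\,b(q)^2=O(m).
\end{equation}

Given the bundle, $\sigma$ arises by giving a uniformly random set of $a$ zeros of $q$ their designated signs. So $b(\sigma)=b(q)+a-2X$, where $X$ is hypergeometric with mean $aj/e$ and variance
\[
\tau^2=\frac{az}{e-1}\cdot\frac je\Bigl(1-\frac je\Bigr).
\]
The conditional mean of $b(\sigma)$ is $\mu:=b(q)+a(1-2j/e)$. By~\eqref{eq:varface} and Jensen's inequality, $\E\mu^2=O(m)$.

Call the bundle \emph{regular} if $a\ge w/2$ and $1/4\le j/e\le3/4$. If $a\ge w/2$ and the bundle is not regular, then $|\mu-b(q)|\ge w/4$. By~\eqref{eq:varvertex} and Markov's inequality, the bundle is therefore regular with probability $1-O(1/m)$. A regular bundle has $\tau^2=\Theta(m)$.

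Since $\sigma$ has $2m$ nonzero entries, $b(\sigma)$ is even, and so $k:=(b(q)+a)/2$ is an integer. The face $\sigma$ is balanced if and only if $X=k$, and $k$ differs from the mean of $X$ by $\mu/2$. For a regular bundle,~\eqref{eq:llt} shows that this event has probability $O(m^{-1/2})$. This proves the upper bound.

For the lower bound, Markov's inequality gives a constant $C'$ such that, with probability at least $1/2$, the bundle is regular and $|\mu|\le C'\sqrt m$. For such a bundle,~\eqref{eq:llt} gives $\Pr(X=k)=\Omega(m^{-1/2})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
Let $V$ be the configuration of a drawing $D$. We apply Lemma~\ref{lem:tail} to $V^*$, with $z=n-2m$ and $w=2m-d-1$. By (F2) and~\eqref{eq:W}, we have $|\mathcal F|=\binom n{2m}4^mW(m,d)$. Now~\eqref{eq:density} gives
\[
c(D)=\frac{\Theta(m^{-1/2})\,4^m\,W(m,d)}{\binom{2m}m}=\Theta\bigl(W(m,d)\bigr). \qedhere
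\]
\end{proof}

\section{Conclusion}
We have not tried to optimize the exponent $1/8$ in Theorem~\ref{thm:main}. It cannot exceed $1/2$. Indeed, on the moment curve two disjoint hyperedges cross exactly when their sign sequence has at least $d+1$ sign changes, and the proportion of such balanced sequences is $\frac12-\Theta(d^{-1/2})$. Our results do not decide whether the moment curve gives the exact maximum.

Theorem~\ref{thm:tail} does not reach the critical dimension $d=2m-2$, where each bundle contributes a single face and the smoothing in Lemma~\ref{lem:tail} is lost. That case is the subject of the generalized Harary--Hill conjecture of Hubard, Ndiaye and Sol\'e-Pi~\cite{HNS}, whose bounds differ by a factor of order $\sqrt m$. Finally, our averaging treats all vertices alike, so it does not apply to complete $d$-partite hypergraphs~\cite{GSpartite}, the analogue of Zarankiewicz's problem.

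\end{document}
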